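\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}[section]}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{{\rm Haus}}}
\newcommand{\lgeo}{[\![}
\newcommand{\rgeo}{]\!]}
\def\cqfd{\hfill$\blacksquare$}

\begin{document}

\title{L\'EVY TREES BY MONOTONE CONVERGENCE.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duquesne and Winkel that, under Grey's
condition, their growing Galton-Watson forests converge almost surely to a
locally compact real tree, the L\'evy forest. The Hausdorff distance between
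two nested trees is at most $\eps$ plus the difference between the lengths of
their $\eps$-trimmings. It is therefore enough to show that a non-decreasing
real-valued process stays bounded, and this follows from a first moment
computation on a single Galton-Watson tree. The proof covers supercritical
branching mechanisms and arbitrary discrete starting trees, and it uses only
the one-dimensional marginals of the growth process.
\end{abstract}

\section{Introduction}

The law of a continuous-state branching process is determined by its
{\it branching mechanism}, a convex function on $[0,\infty)$ given by
\begin{equation}
\label{LK}
\psi(c)=\alpha c+\beta c^2+\int_{(0,\infty)}
\left(e^{-cx}-1+cx{\bf 1}_{\{x<1\}}\right)\Pi(dx),
\end{equation}
with $\alpha\in\bR$, $\beta\ge0$ and $\int(1\wedge x^2)\,\Pi(dx)<\infty$. We
write $m=\psi'(0+)\in[-\infty,\infty)$; the process is supercritical when
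$m<0$. It can die out in finite time exactly when {\it Grey's condition}
\cite{Grey} holds:
\begin{equation}
\label{grey}
\psi\ \mbox{is eventually positive and}\quad
\int^\infty\frac{dc}{\psi(c)}<\infty .
\end{equation}
We assume (\ref{grey}) throughout. Then $\psi$ has a largest root $\gamma\ge0$,
and it is an increasing bijection from $[\gamma,\infty)$ onto $[0,\infty)$,
whose inverse we denote by $\psi^{-1}$.

When $m\ge0$, the genealogy of the process is coded by the height process of
Le Gall and Le Jan \cite{LGLJ}; see also \cite{DuLG}. Duquesne and Winkel
\cite{DW07} gave a construction that also applies when $m<0$. Starting from a
discrete tree $T$, they graft more and more Galton-Watson trees and obtain an
increasing family $(\cF_\lambda;\lambda\ge0)$, the {\it $(a,\psi)$-growth
process}. Their main result, Theorem 5.1 in \cite{DW07}, states that almost
surely the completion $\cF$ of $\bigcup\cF_\lambda$ is a locally compact real
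tree and $\cF_\lambda\to\cF$ in the pointed Gromov-Hausdorff sense.

The purpose of this paper is to give a simpler proof of this result, which is
Theorem \ref{main} below. Fix $\eps,r>0$. For a tree $T$, let $B_T(r)$ be the
closed ball of radius $r$ about the root, and let $L(T)$ be the length of the
set of points of $B_T(r)$ that have a descendant at distance greater than
$\eps$. Lemma \ref{key} states that
\begin{equation}
\label{keyineq}
T\subset T'\quad\Longrightarrow\quad
\dH\left(B_T(r),B_{T'}(r)\right)\le\eps+L(T')-L(T).
\end{equation}
Local compactness and convergence both follow as soon as the non-decreasing
function $\lambda\mapsto L(\cF_\lambda)$ is bounded. For Galton-Watson forests
with $m$ finite, the branching property gives
$$
\bE\left[L(\cF_\lambda)\right]\le a\,v\int_0^re^{-mt}dt,
\qquad\mbox{where}\quad\int_v^\infty\frac{dc}{\psi(c)}=\eps,
$$
and monotone convergence ends the proof. A general starting tree requires, in
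addition, one use of Taylor's formula.

The proof in \cite{DW07} rests on an analysis of the components of
$\cF_\lambda\setminus\cF_\mu$. A second proof, the closest to ours, is
contained in the work of the same authors on hereditary growth \cite{DW19}. It
goes through a tightness criterion in the Gromov-Hausdorff space, stated in
terms of the {\it erased profile}; our $L$ is the integral of this profile.
Remark \ref{compare} compares the three proofs. Abraham, Delmas and He
\cite{ADH} prove Gromov-Hausdorff-Prokhorov convergence for subtrees sampled
from a L\'evy tree that has already been constructed. A construction by mass
erasure, which goes beyond (\ref{grey}) when $m\ge0$, is given in \cite{DW26}.

Several of the ideas we use are older. Trimming goes back to Kesten \cite{Kes}
and Neveu \cite{Ne}, and was developed for real trees by Evans, Pitman and
Winter \cite{EPW}. Evans and Winter \cite[Lemma 2.6]{EW} showed, by means of
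nets and Gromov's criterion, that a set of compact real trees is relatively
compact if and only if the lengths of their $\eps$-trimmings are bounded for
each $\eps$. Counting the tall subtrees above a given level is a standard way
to cover a random tree, see \cite{DuLG,HM}. What we add is the inequality
(\ref{keyineq}), for which we know no reference, and the observation that it
reduces the theorem to a first moment.

Section \ref{sectrees} is deterministic and contains the proof of
(\ref{keyineq}). In Section \ref{secgrowth} we define the random trees and make
the two computations that we need. Section \ref{seclevy} contains the theorem.
No result of \cite{DW07} or \cite{DW19} enters the proof. We quote only the
four points characterization of real trees and the textbook formulas
(\ref{AN}) for Markov branching processes.

\section{Real trees.}
\label{sectrees}

\subsection{Definitions and notation.}

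A {\it real tree} is a metric space $(T,d)$ in which any two points
$\sigma,\sigma'$ are joined by a unique arc $\lgeo\sigma,\sigma'\rgeo$, this
arc being isometric to an interval. Equivalently (see \cite[Chapter 3]{Ev}),
$T$ is connected and any four of its points satisfy
$$
d(\sigma_1,\sigma_2)+d(\sigma_3,\sigma_4)\le
\max\left\{d(\sigma_1,\sigma_3)+d(\sigma_2,\sigma_4),\,
d(\sigma_1,\sigma_4)+d(\sigma_2,\sigma_3)\right\}.
$$
Both properties pass to the completion, so the completion of a real tree is a
real tree.

All our trees have a root $\rho$. The {\it height} of $\sigma$ is
$|\sigma|=d(\rho,\sigma)$, and $B_T(r)=\{\sigma\in T:|\sigma|\le r\}$. If
$\sigma\in\lgeo\rho,\sigma'\rgeo$, we call $\sigma$ an {\it ancestor} of
$\sigma'$ and $\sigma'$ a {\it descendant} of $\sigma$. A point
$\sigma\ne\rho$ is a {\it branching point} with $l(\sigma)\ge2$ children if
$T\setminus\{\sigma\}$ has $l(\sigma)+1$ components. We say that $T$ is
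{\it discrete} if each $B_T(r)$ is a finite union of arcs
$\lgeo\rho,\sigma\rgeo$; these are the discrete trees with edge lengths of
\cite{DW07}. In that case $B_T(r)$ is compact, contains finitely many branching
points, and has finite mass for the length measure $\ell_T$. The notation
$T\subset T'$ always means that the roots agree and that the metric of $T'$
extends that of $T$.

Write $\overline T$ for the root-preserving isometry class of $T$. For trees
whose closed balls are compact, the {\it pointed Gromov-Hausdorff distance}
used in \cite{DW07} is
\begin{equation}
\label{delta}
\delta(\overline T,\overline{T'})=\sum_{k\ge1}2^{-k}\,
\delta_{\rm cpct}\left(B_T(k),B_{T'}(k)\right).
\end{equation}
Here $\delta_{\rm cpct}$ is the infimum, over all isometric embeddings of the
two balls into one metric space, of the larger of their Hausdorff distance
$\dH$ and the distance between their roots.

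\subsection{The trimmed length.}

Let $\eps,r>0$. Denote by $Z^\eps_t(T)$ the number of points of $T$ of height
$t$ that have a descendant of height greater than $t+\eps$, and set
$$
L(T)=L_{\eps,r}(T)=\int_0^rZ^\eps_t(T)\,dt .
$$
If $T$ is discrete, then $L(T)\le\ell_T(B_T(r))<\infty$.

\begin{remark}
$L(T)$ is a Borel function of $\overline T$. Indeed, $Z_t^\eps(T)\ge n$ if and
only if there are $\sigma_1,\ldots,\sigma_n\in T$ with $|\sigma_i|>t+\eps$ and
$|\sigma_i|+|\sigma_j|-d(\sigma_i,\sigma_j)<2t$ for $i\ne j$, and this is an
open condition on $(t,\overline T)$.
\end{remark}

\begin{lemma}
\label{key}
Let $T\subset T'$ be discrete trees. Then $L(T)\le L(T')$ and
$$
\dH\left(B_T(r),B_{T'}(r)\right)\le\eps+L(T')-L(T).
$$
\end{lemma}

\noindent{\bf Proof:} Every point counted by $Z_t^\eps(T)$ is counted by
$Z_t^\eps(T')$, which gives the first claim. Let $\sigma'\in B_{T'}(r)$, and let
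$\sigma$ be its highest ancestor in the compact set $B_T(r)$. If
$|\sigma|<t<|\sigma'|-\eps$, the ancestor of $\sigma'$ of height $t$ is counted
by $Z_t^\eps(T')$ and does not belong to $T$, so that
$Z_t^\eps(T')\ge Z_t^\eps(T)+1$. Integrating in $t$, we get
$L(T')-L(T)\ge|\sigma'|-\eps-|\sigma|=d(\sigma,\sigma')-\eps$. \cqfd

\begin{proposition}
\label{criterion}
Let $(T_\lambda;\lambda\ge0)$ be an increasing family of discrete trees, and
let $F$ be the completion of their union. Assume that
$\Lambda_{\eps,r}:=\sup_\lambda L_{\eps,r}(T_\lambda)$ is finite for all
rational $\eps,r>0$. Then $F$ is a real tree whose closed balls are compact,
and $\delta(\overline T_\lambda,\overline F)\to0$ as $\lambda\to\infty$.
\end{proposition}

\noindent{\bf Proof:} The union of the balls $B_{T_\lambda}(r)$ is dense in
$B_F(r)$: if points $\sigma_n$ of $\bigcup T_\lambda$ converge to a point of
$B_F(r)$, then their ancestors of height $|\sigma_n|\wedge r$ have the same
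limit. Hence Lemma \ref{key} gives
\begin{equation}
\label{error}
\dH\left(B_{T_\lambda}(r),B_F(r)\right)\le
\eps+\Lambda_{\eps,r}-L_{\eps,r}(T_\lambda).
\end{equation}
Letting $\lambda\to\infty$ and then $\eps\to0$, we see that the left side tends
to $0$ for each rational $r$. So the complete space $B_F(r)$ is a Hausdorff
limit of compact sets. It is therefore totally bounded, hence compact. Finally,
the $k$-th term of the series $\delta(\overline T_\lambda,\overline F)$ tends
to $0$ and is at most $k2^{-k}$, so the sum tends to $0$. \cqfd

\section{The growth process.}
\label{secgrowth}

In this section $\eps$ and $r$ are fixed.

\subsection{Galton-Watson real trees.}

Consider a population with one ancestor, in which individuals independently
live for exponential times of rate $b$ and are then replaced by a random number
of children, with generating function $\varphi$ and finite mean. We recall from
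\cite[Chapter III]{AN} that the population size $Z_t$ does not explode and
that, with $f(t)=\bP(Z_t=0)$,
\begin{equation}
\label{AN}
\bE[Z_t]=e^{b(\varphi'(1)-1)t},\qquad
f'=b\left(\varphi(f)-f\right),\qquad f(0)=0 .
\end{equation}
The family tree, with lifetimes as edge lengths, is a discrete tree. When $m$
is finite and $c>\gamma$, we call it a {\it $(\psi,c)$-tree} if
\begin{equation}
\label{param}
b=\psi'(c)\quad{\rm and}\quad
\varphi(s)=s+\frac{\psi((1-s)c)}{c\,\psi'(c)} .
\end{equation}

\begin{lemma}
\label{mean}
Assume that $m$ is finite. There is a constant $K=K(\psi,\eps,r)\in(0,\infty)$
such that, for every $c>\gamma$, a $(\psi,c)$-tree $\cT$ satisfies
$\bE[L(\cT)]\le K/c$.
\end{lemma}

\noindent{\bf Proof:} Set $u(t)=c\,\bP(Z_t>0)$. With the parameters
(\ref{param}), the formulas (\ref{AN}) read $\bE[Z_t]=e^{-mt}$, $u'=-\psi(u)$
and $u(0)=c$. Given $Z_t$, the subtrees above the $Z_t$ points of height $t$
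are copies of $\cT$, and each has height greater than $\eps$ with probability
$u(\eps)/c$. Therefore
\begin{equation}
\label{exact}
\bE[L(\cT)]=\frac{u(\eps)}{c}\int_0^re^{-mt}dt .
\end{equation}
By convexity, $\psi(x)=O(x-\gamma)$ as $x\downarrow\gamma$, so the integral of
$1/\psi$ diverges at $\gamma+$. Hence $u$ stays above $\gamma$, and by
(\ref{grey}) there is $v>\gamma$, not depending on $c$, such that
\begin{equation}
\label{uv}
\int_{u(\eps)}^c\frac{dx}{\psi(x)}=\eps=\int_v^\infty\frac{dx}{\psi(x)} .
\end{equation}
Thus $u(\eps)\le v$, and we take $K=v\int_0^re^{-mt}dt$. \cqfd

\subsection{Grafting on a discrete tree.}

We now recall the definition of the random tree $Q^a_{0,\lambda}(T)$ from
\cite[Section 4.2]{DW07}. Set $\psi_0=\psi(\gamma+\cdot)$. This is a branching
mechanism that satisfies (\ref{grey}); its only root is $0$, and
$0\le\psi_0'(0)<\infty$. Derivatives at $0$ are understood as right limits.

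Let $T$ be a discrete tree, let $a\ge0$ and $\lambda>0$, and set
$c=\psi^{-1}(\lambda)-\gamma$. The tree $Q^a_{0,\lambda}(T)$ is obtained by
attaching independent $(\psi_0,c)$-trees to $T$ by their roots. Their positions
and numbers are chosen as follows, all choices being independent of each other
and of the attached trees.
\begin{itemize}
\item The root receives a Poisson number of trees, with mean $ac$.
\item Each point of a Poisson process on $T$ with intensity
$(\psi_0'(c)-\psi_0'(0))\,\ell_T$ receives $k\ge1$ trees with probability
$$
\nu_1(k)=\frac{|\psi_0^{(1+k)}(c)|}{\psi_0'(c)-\psi_0'(0)}\,\frac{c^k}{k!}.
$$
\item Each branching point of $T$ with $l$ children receives $k\ge0$ trees with
probability
$$
\nu_l(k)=\frac{|\psi_0^{(l+k)}(c)|}{|\psi_0^{(l)}(0)|}\,\frac{c^k}{k!}.
$$
\end{itemize}
Here, as in \cite{DW07}, the definition presupposes that
$0<|\psi_0^{(l)}(0)|<\infty$ for the values of $l$ that occur in $T$.

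Let $N_\lambda$ be the number of trees attached to $B_T(r)$. Its mean may be
infinite, so we use its generating function.

\begin{lemma}
\label{number}
There is a function $G$ on $(0,\infty)$, not depending on $\lambda$, such that
$G(0+)=1$ and $\bE[(1-x/c)^{N_\lambda}]=G(x)$ whenever $0<x<c$.
\end{lemma}

\noindent{\bf Proof:} By (\ref{LK}), $\psi_0$ is holomorphic in the right
half-plane, and $(-1)^j\psi_0^{(j)}\ge0$ on $(0,\infty)$ for $j\ge2$. The
Taylor series at $c$, evaluated at $x$, therefore give
$$
\sum_{k\ge1}\nu_1(k)\left(1-\frac xc\right)^k
=\frac{\psi_0'(c)-\psi_0'(x)}{\psi_0'(c)-\psi_0'(0)},\qquad
\sum_{k\ge0}\nu_l(k)\left(1-\frac xc\right)^k
=\frac{\psi_0^{(l)}(x)}{\psi_0^{(l)}(0)}\quad(l\ge2).
$$
Multiplying the contributions of the root, of the Poisson points and of the
branching points, we obtain the identity with
$$
G(x)=\exp\Big(-ax-\ell_T(B_T(r))\left(\psi_0'(x)-\psi_0'(0)\right)\Big)
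\prod_\sigma\frac{\psi_0^{(l(\sigma))}(x)}{\psi_0^{(l(\sigma))}(0)} .
$$
The product runs over the finitely many branching points of $T$ in $B_T(r)$,
so $G(0+)=1$. \cqfd

\section{The L\'evy forest.}
\label{seclevy}

Let $a\ge0$, and let $(\cF_\lambda;\lambda\ge0)$ be random discrete trees such
that, almost surely, $\cF_\mu\subset\cF_\lambda$ for all $\mu\le\lambda$. We
consider two assumptions on their marginal laws.
\begin{enumerate}
\item[(I)] $m$ is finite and, for each $\lambda>0$, $\cF_\lambda$ is
distributed up to isometry as a Poisson number, with mean
$a\psi^{-1}(\lambda)$, of independent $(\psi,\psi^{-1}(\lambda))$-trees joined
at their roots.
\item[(II)] There is a discrete tree $T$ such that, for each $\lambda>0$,
$\cF_\lambda$ is distributed up to isometry as $Q^a_{0,\lambda}(T)$.
\end{enumerate}
The $(a,\psi)$-growth process started at $T$, which is the subject of Theorem
5.1 in \cite{DW07}, satisfies (II) by definition. The Galton-Watson forests for
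which that theorem is announced in the introduction of \cite{DW07} satisfy (I).
In both cases the definition also prescribes the joint laws, by Bernoulli
colouring of the leaves, but we do not use them. Let $(\cF,d,\rho)$ be the
completion of $\bigcup\cF_\lambda$.

\begin{theorem}
\label{main}
Assume (\ref{grey}) and either {\rm(I)} or {\rm(II)}. Then, with probability
one, $\cF$ is a locally compact rooted real tree and
$\lim_{\lambda\to\infty}\delta(\overline\cF_\lambda,\overline\cF)=0$.
\end{theorem}

\noindent{\bf Proof:} Fix $\eps,r>0$, and let $\Lambda$ be the increasing limit
of $L(\cF_\lambda)$. By Proposition \ref{criterion}, it suffices to show that
$\Lambda<\infty$ almost surely.

Under (I), $L$ adds up over the trees of the forest, so Lemma \ref{mean} gives
$\bE[L(\cF_\lambda)]\le aK$. By monotone convergence, $\bE[\Lambda]\le aK$.

Under (II), set $\ell=\ell_T(B_T(r))$, $K=K(\psi_0,\eps,r)$ and
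$c=\psi^{-1}(\lambda)-\gamma$. Let $\cT_1,\ldots,\cT_{N_\lambda}$ be the trees
attached to $B_T(r)$ in $Q^a_{0,\lambda}(T)$. Attaching a tree does not lower
its points and, except for its root, does not change their descendants. Hence
$$
L\left(Q^a_{0,\lambda}(T)\right)\le\ell+\sum_{i=1}^{N_\lambda}L(\cT_i).
$$
Let $\theta>0$, and take $\lambda$ so large that $c>\theta K$. Given
$N_\lambda$, the $\cT_i$ are independent copies of a $(\psi_0,c)$-tree $\cT$.
Since $e^{-y}\ge1-y$, Lemma \ref{mean} gives
$\bE[e^{-\theta L(\cT)}]\ge1-\theta K/c$. Thus, by Lemma \ref{number},
$$
\bE\left[e^{-\theta L(\cF_\lambda)}\right]\ge
e^{-\theta\ell}\,\bE\left[(1-\theta K/c)^{N_\lambda}\right]
=e^{-\theta\ell}\,G(\theta K).
$$
Letting $\lambda\to\infty$, we get
$\bP(\Lambda<\infty)\ge\bE[e^{-\theta\Lambda}]\ge e^{-\theta\ell}G(\theta K)$,
and the right side tends to $1$ as $\theta\to0$. \cqfd

\begin{remark}
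Case (II) does not require $m$ to be finite. By conditioning, it extends to a
random starting tree that is independent of the grafting. This includes the
$(a,\psi)$-L\'evy forest of \cite{DW07}, for which the starting tree is a
Galton-Watson forest without leaves when $m<0$.
\end{remark}

\begin{remark}
Under (I), the error term in (\ref{error}) is controlled by the tail of Grey's
integral. Take $c=\psi^{-1}(\lambda)$. By (\ref{uv}), $1/\psi$ has the same
integral over $[u(\eps),v]$ as over $[c,\infty)$, and $\psi\le\psi(v)$ on the
first interval. With (\ref{exact}), this gives
$$
\bE\left[\Lambda-L(\cF_\lambda)\right]
\le a\,(v-u(\eps))\int_0^re^{-mt}dt
\le a\,\psi(v)\int_0^re^{-mt}dt\int_{\psi^{-1}(\lambda)}^\infty\frac{dx}{\psi(x)} .
$$
\end{remark}

\begin{remark}[Comparison with the proofs in \cite{DW07,DW19}]
\label{compare}
The proof in \cite{DW07} estimates the largest height of a component of
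$\cF_\lambda\setminus\cF_\mu$. In the numbering of the arXiv version, it uses
the joint law of $(\cF_\mu,\cF_\lambda)$ (Lemma 4.1 and Proposition 4.3), a
functional equation for the number of subtrees removed by a leaf colouring
(Section 2.2), and a second construction of the grafting (Lemma 4.5). It then
takes a double limit in $\lambda$ and $\mu$, and identifies the limit of a
Cauchy sequence of trees (Lemma 3.5). None of these steps occurs above. The two
proofs share the classical equation (\ref{uv}) and the law of $N_\lambda$.
That law is obtained there as a Poisson mixture from the second construction,
and here from Taylor's formula.

In \cite{DW19}, covering numbers are bounded in terms of the erased profiles
$Z^\eps_t$ (defined there with a non-strict inequality). This yields a
tightness criterion for laws on the Gromov-Hausdorff space, and a further
theorem turns tightness into almost sure convergence for increasing sequences.
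The laws of the erased forests are identified by a general theorem on
hereditary reduction. These results are more general than ours in other
respects; for instance, they also yield invariance principles. For the present
theorem, Lemma \ref{key} makes the covering numbers, the compactness criterion
and the passage from tightness to convergence unnecessary. All that we need to
know about an erased Galton-Watson tree is its mean length (\ref{exact}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADH}
R.~Abraham, J.-F. Delmas and H.~He.
\newblock Pruning of CRT-sub-trees.
\newblock {\em Stochastic Process. Appl.}, 125:1569--1604, 2015.

\bibitem{AN}
K.~B. Athreya and P.~E. Ney.
\newblock {\em Branching Processes}.
\newblock Springer, 1972.

\bibitem{DuLG}
T.~Duquesne and J.-F. Le~Gall.
\newblock Probabilistic and fractal aspects of L\'evy trees.
\newblock {\em Probab. Theory Related Fields}, 131:553--603, 2005.

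\bibitem{DW07}
T.~Duquesne and M.~Winkel.
\newblock Growth of L\'evy trees.
\newblock {\em Probab. Theory Related Fields}, 139:313--371, 2007.
arXiv:math/0509518.

\bibitem{DW19}
T.~Duquesne and M.~Winkel.
\newblock Hereditary tree growth and L\'evy forests.
\newblock {\em Stochastic Process. Appl.}, 129:3690--3747, 2019.
arXiv:1211.2179.

\bibitem{DW26}
T.~Duquesne and M.~Winkel.
\newblock Mass erasure on measured $\bR$-trees, applications to L\'evy forests.
\newblock Preprint, arXiv:2608.09856, 2026.

\bibitem{Ev}
S.~N. Evans.
\newblock {\em Probability and Real Trees}.
\newblock Lecture Notes in Mathematics 1920. Springer, 2008.

\bibitem{EPW}
S.~N. Evans, J.~Pitman and A.~Winter.
\newblock Rayleigh processes, real trees, and root growth with re-grafting.
\newblock {\em Probab. Theory Related Fields}, 134:81--126, 2006.

\bibitem{EW}
S.~N. Evans and A.~Winter.
\newblock Subtree prune and regraft: a reversible real tree-valued Markov
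process.
\newblock {\em Ann. Probab.}, 34:918--961, 2006.

\bibitem{Grey}
D.~R. Grey.
\newblock Asymptotic behaviour of continuous time, continuous state-space
branching processes.
\newblock {\em J. Appl. Probab.}, 11:669--677, 1974.

\bibitem{HM}
B.~Haas and G.~Miermont.
\newblock The genealogy of self-similar fragmentations with negative index as a
continuum random tree.
\newblock {\em Electron. J. Probab.}, 9:57--97, 2004.

\bibitem{Kes}
H.~Kesten.
\newblock Subdiffusive behavior of random walk on a random cluster.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:425--487, 1986.

\bibitem{LGLJ}
J.-F. Le~Gall and Y.~Le~Jan.
\newblock Branching processes in L\'evy processes: the exploration process.
\newblock {\em Ann. Probab.}, 26:213--252, 1998.

\bibitem{Ne}
J.~Neveu.
\newblock Erasing a branching tree.
\newblock {\em Adv. in Appl. Probab.}, suppl., 101--108, 1986.

\end{thebibliography}

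\end{document}
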